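\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Integer part averages along shifted primes]{A short proof of multiple recurrence and convergence for integer part averages along shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's theorem that, for irrational $\alpha$, every set of positive upper Banach density contains a pattern $\{m,m+\fl{n\alpha},\dots,m+k\fl{n\alpha}\}$ with $n+1$ prime, and of the associated recurrence and mean convergence theorems. The main step is to average over shifts $h$ for which $\{h\alpha\}$ is small. The Cauchy--Schwarz inequality then bounds the weighted averages by the ordinary Gowers norm of the weight.
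\end{abstract}

\maketitle

\section{Statement of Results}

\subsection{Introduction}
By a \emph{system} we mean a probability space $(X,\mathcal{X},\mu)$ with an invertible measure preserving map $T$, and we write $Tf=f\circ T$. Averages of the products $T^{n}f_1\cdots T^{kn}f_k$ entered ergodic theory with Furstenberg's proof \cite{Fu} of Szemer\'edi's theorem, and Host and Kra \cite{HK} showed that they converge in mean. Here the exponents will be obtained by rounding irrational multiples of a prime or a shifted prime.

Fix $k\in\N$, and let $a_1,\dots,a_k\colon\R\to\Z$ be either of the two families
\begin{equation}\label{families}
a_i(t)=i\fl{t}\quad(1\le i\le k),\qquad\qquad a_i(t)=\fl{it}\quad(1\le i\le k).
\end{equation}
The letter $p$ ranges over the set $\PP$ of primes, and $\pi(N)$ counts the primes $p\le N$. We give a new proof of the two main theorems of Sun \cite{Sun}. The first concerns convergence.

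\begin{thm}\label{conv}
Let $\alpha$ be irrational. For every system and all $f_1,\dots,f_k\in L^\infty(\mu)$, the averages
\[
\frac1{\pi(N)}\sum_{p\le N}T^{a_1(p\alpha)}f_1\cdots T^{a_k(p\alpha)}f_k
\]
converge in $L^2(\mu)$ as $N\to\infty$.
\end{thm}

For the exponents $p,2p,\dots,kp$, convergence is due to Frantzikinakis, Host and Kra \cite{FHK1}, conditionally for $k\ge3$ on results later established in \cite{GT2,GTZ}. Integer polynomials in $p$ were treated by Wooley and Ziegler \cite{WZ}, and commuting transformations in \cite{FHK2}. The second theorem concerns recurrence.

\begin{thm}\label{rec}
Let $\alpha$ be irrational and $\xi\in\{-1,1\}$. For every system and every $A\in\mathcal X$ with $\mu(A)>0$,
\[
\liminf_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}\mu\bigl(A\cap T^{-a_1((p+\xi)\alpha)}A\cap\dots\cap T^{-a_k((p+\xi)\alpha)}A\bigr)\ge c,
\]
where $c>0$ depends only on $k$ and $\mu(A)$. In particular, each of $\PP-1$ and $\PP+1$ contains infinitely many $n$ with $\mu(A\cap T^{-a_1(n\alpha)}A\cap\dots\cap T^{-a_k(n\alpha)}A)>0$.
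\end{thm}

Furstenberg's correspondence principle (see \cite{Fu} and \cite[Section 2.1]{FHK2}) attaches to each $D\subset\N$ a system and a set $A$ such that $\mu(A)=d^*(D)$ and $d^*(\bigcap_i(D-n_i))\ge\mu(\bigcap_iT^{-n_i}A)$ for every finite family of integers $n_i$. Here $d^*$ is upper Banach density. Theorem \ref{rec} therefore gives:

\begin{cor}
Let $\alpha$ be irrational and let $D\subset\N$ satisfy $d^*(D)>0$. Then $D$ contains a pattern $\{m,m+a_1(n\alpha),\dots,m+a_k(n\alpha)\}$ for infinitely many $n\in\PP-1$, and for infinitely many $n\in\PP+1$.
\end{cor}

Single recurrence along $\PP\pm1$ goes back to S\'ark\"ozy \cite{Sa}, and multiple recurrence with integer polynomial exponents was proved in \cite{FHK1,WZ,BLZ,FHK2}. The work closest to ours is that of Koutsogiannis \cite{K1}, who simplified Sun's proofs and obtained versions for real polynomials and commuting transformations; see \cite{KT} for further extensions. We consider only the linear case. Our contribution is the proof.

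\subsection{Strategy and Organization}
Like \cite{Sun} and \cite{K1}, we use the scheme of \cite{FHK1,FHK2}: averages along primes are compared with averages along integers, by means of the Gowers uniformity of the modified von Mangoldt function. The obstacle is that $n\mapsto\fl{n\alpha}$ is not additive.

Sun restores additivity by confining $\{n\alpha\}$ to a short interval. The cutoff becomes part of the weight, and a new Gowers norm estimate has to be proved with nilsequences. Koutsogiannis instead lifts the system to a multiparameter flow, applies the estimate of \cite{FHK2} for commuting transformations, and controls the error of the lift by exponential sums over primes. For convergence along the integers, the first proof uses characteristic factors and equidistribution on nilmanifolds. The second relies on \cite{K2}, which uses flows and Walsh's theorem.

We put the restriction on the \emph{shifts}. Write the summation variable as $n+h_1+\dots+h_k$, with every $\{h_j\alpha\}$ small. Unless $n$ lies in a set of small density, the exponents are then exactly additive. Each restriction involves only one of the variables $n,h_1,\dots,h_k$, so Cauchy--Schwarz removes it and leaves the Gowers norm of the unaltered weight. The same inequality disposes of the exceptional $n$. Thus we need no flow, no van der Corput induction, and no estimate for primes twisted by $\alpha$. Apart from the prime number theorem and Weyl's theorem, we quote only Theorems \ref{GTZ}--\ref{Sz}. None of them involves integer parts, and both earlier proofs rest on them or on stronger results.

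Several ingredients are borrowed. Averaging over shifts from a Bohr set is familiar from Bourgain \cite{Bo}. Here it replaces the integration over a short time interval in \cite{K1}, where the points near a discontinuity are also set aside and the positivity of the von Mangoldt function is used to bound them. Lemma \ref{CS} is a form of the generalized von Neumann inequality \cite{Go,GT1}. Proposition \ref{intconv} uses the classical description of a Beatty sequence by an almost periodic weight, as in \cite{MR}. Proposition \ref{intrec} is the averaging argument of Varnavides \cite{V}, adapted to integer parts as in \cite{BH,Sun}.

Section 2 collects the tools, Section 3 contains the main estimate, and Section 4 deduces the two theorems. Section 5 records two by-products.

\section{Background}

\subsection{Notation}
We write $[N]=\{1,\dots,N\}$, $\Z_N=\Z/N\Z$, $\{t\}=t-\fl t$ and $e(t)=e^{2\pi it}$. The symbol $\E$ denotes an average over a finite set, and $o(1)$ refers to $N\to\infty$ with all other parameters fixed. \emph{Weyl's theorem} is the following statement: if $\gamma$ is irrational, $\rho$ is real, and $\psi$ is $1$-periodic and Riemann integrable, then the average of $\psi(n\gamma+\rho)$ over an interval of integers tends to $\int_0^1\psi$ as the length of the interval tends to infinity.

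Put $M=k!$. Both families in \eqref{families} have the following properties, and we use no others:
\begin{enumerate}
\item[(A)] $a_i(0)=0$, and $a_i(t+q)=a_i(t)+iq$ for all $t\in\R$ and $q\in\Z$;
\item[(B)] $a_i$ is constant on each interval $I_s=[s/M,(s+1)/M)$, $s\in\Z$.
\end{enumerate}
We may assume that $|f_i|\le1$ everywhere, and we set
\[
v(t)=T^{a_1(t)}f_1\cdots T^{a_k(t)}f_k\qquad(t\in\R).
\]

\subsection{Gowers norms}
For a function $b$ on a finite cyclic group $G$, put $b_h(n)=b(n+h)$ and define
\[
\|b\|_{U^1(G)}=|\E_{n\in G}b(n)|,\qquad
\|b\|_{U^{d+1}(G)}^{2^{d+1}}=\E_{h\in G}\|b_h\overline b\|_{U^d(G)}^{2^d}.
\]
These quantities are invariant under translation of $b$.

\begin{lem}\label{CS}
Let $k\ge0$ and $\emptyset\ne H\subset G$. Let $g_0,\dots,g_k$ be functions of $(n,h_1,\dots,h_k)\in G\times H^k$ of modulus at most $1$. Suppose that $g_0$ does not depend on $n$, and that $g_i$ does not depend on $h_i$ for $1\le i\le k$. Then for every $b\colon G\to\mathbb C$,
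\[
\Bigl|\E_{n\in G}\,\E_{h\in H^k}\,b(n+h_1+\dots+h_k)\prod_{i=0}^kg_i(n,h)\Bigr|\le\frac{|G|}{|H|}\,\|b\|_{U^{k+1}(G)}.
\]
\end{lem}

\begin{proof}
Put $K=|G|/|H|$ and use induction on $k$. For $k=0$ the function $g_0$ is constant and the claim is clear. Let $k\ge1$ and write $h'=(h_1,\dots,h_{k-1})$. Since $g_k$ depends only on $(n,h')$, the Cauchy--Schwarz inequality in these variables bounds the square of the left side by
\[
\E_{y,z\in H}\,\E_{n\in G}\,\E_{h'\in H^{k-1}}\,(b_y\overline{b_z})(n+h_1+\dots+h_{k-1})\prod_{i=0}^{k-1}g_i(n,h',y)\overline{g_i(n,h',z)}.
\]
Apply the induction hypothesis for each pair $y,z$, then enlarge the range of $y$ to $G$, and use H\"older's inequality. This bounds the last expression by
\[
K\,\E_{y,z\in H}\|b_{y-z}\overline b\|_{U^k(G)}\le K^2\,\E_{y\in G}\|b_y\overline b\|_{U^k(G)}\le K^2\|b\|_{U^{k+1}(G)}^2.\qedhere
\]
\end{proof}

For a sequence $b\colon\N\to\R$ we put
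\[
\eta(b)=\limsup_{N\to\infty}\|b\one_{[N]}\|_{U^{k+1}(\Z_{(k+1)N})},
\]
where $b\one_{[N]}$ equals $b(n)$ on the class of $n\in[N]$ and vanishes on the other classes.

\subsection{Three classical theorems}
Let $\Lambda'(n)=\one_\PP(n)\log n$ and let $\phi$ be Euler's function. For $w>2$ put $W=\prod_{p<w}p$ and $R_w=\{r\in[W]\colon(r,W)=1\}$. The \emph{modified von Mangoldt function} is
\[
\Lambda'_{w,r}(n)=\frac{\phi(W)}{W}\Lambda'(Wn+r)\qquad(r\in R_w).
\]
The first theorem is \cite[Theorem 7.2]{GT1}, made unconditional by \cite{GT2,GTZ}. We use the formulation of \cite[Theorem 2.2]{FHK2}.

\begin{thm}[Green, Tao and Ziegler]\label{GTZ}
The quantity $\eta_w=\max_{r\in R_w}\eta(\Lambda'_{w,r}-1)$ tends to $0$ as $w\to\infty$.
\end{thm}

\begin{thm}[Host and Kra \cite{HK}]\label{HKthm}
For every system and all bounded measurable $f_1,\dots,f_k$, the averages $\E_{q\in[Q]}T^qf_1\cdots T^{kq}f_k$ converge in $L^2(\mu)$ as $Q\to\infty$.
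\end{thm}

\begin{thm}[Szemer\'edi \cite{Sz}]\label{Sz}
For every $\beta>0$ there is $L=L(k,\beta)\in\N$ such that each subset of $[L]$ with at least $\beta L$ elements contains a progression $l,l+j,\dots,l+kj$ with $j\ge1$.
\end{thm}

\section{Estimation of Weighted Averages}

The following estimate holds for any weight that is bounded below by $-1$. We work in $L^1(\mu)$, which suffices because the averages in Theorem \ref{conv} are uniformly bounded.

\begin{prop}\label{main}
Let $\gamma$ be irrational, $\rho\in\R$ and $0<\delta<1$. For every $b\colon\N\to[-1,\infty)$,
\[
\limsup_{N\to\infty}\bigl\|\E_{n\in[N]}\,b(n)\,v(n\gamma+\rho)\bigr\|_{L^1(\mu)}\le2(k+1)^2\Bigl(\frac{\eta(b)}{\delta}+M\delta\Bigr).
\]
\end{prop}

\begin{proof}
Fix a large $N$ and redefine $b$ to be zero on $\Z\setminus[N]$. Put $t_n=n\gamma+\rho$, $J=\Z\cap(-kN,N]$, and
\[
H=\{h\in[N]\colon\{h\gamma\}<\delta\},\qquad B=\{n\in J\colon\{Mt_n\}\ge1-kM\delta\}.
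\]
By Weyl's theorem,
\begin{equation}\label{sizes}
|J|/|H|=(k+1)/\delta+o(1),\qquad|B|/|J|\le kM\delta+o(1).
\end{equation}
Below, $\E_{n,h}$ is the average over $(n,h)\in J\times H^k$, and $\sigma=h_1+\dots+h_k\in[kN]$.

The interval $J$ is a complete residue system modulo $(k+1)N$. The integer $n+\sigma$ lies in $(-kN,(k+1)N]$, so it is congruent to an element of $[N]$ only if it belongs to $[N]$. Hence Lemma \ref{CS}, with $G=\Z_{(k+1)N}$, gives
\begin{equation}\label{kappa}
\bigl|\E_{n,h}\,b(n+\sigma)\,g_0\cdots g_k\bigr|\le\kappa:=\frac{|J|}{|H|}\,\|b\one_{[N]}\|_{U^{k+1}(\Z_{(k+1)N})}
\end{equation}
for all functions $g_0,\dots,g_k$ on $J\times H^k$ that satisfy its hypotheses.

Let $f_0$ be measurable with $|f_0|\le1$, and put $u(m)=\int f_0\,v(t_m)\,d\mu$. Since $J+\sigma$ always contains $[N]$,
\begin{equation}\label{shift}
\E_{m\in[N]}\,b(m)u(m)=(k+1)\,\E_{n,h}\,b(n+\sigma)u(n+\sigma).
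\end{equation}
We split the right side according to whether $n\in B$.

\smallskip
\textbf{The terms with $n\notin B$.} Put $q_j=\fl{h_j\gamma}$. Then $t_{n+\sigma}=t_n+\tau+q_1+\dots+q_k$ with $0\le\tau<k\delta$. As $n\notin B$, the points $t_n$ and $t_n+\tau$ lie in the same interval $I_s$. By (A) and (B),
\[
a_i(t_{n+\sigma})=a_i(t_n)+i(q_1+\dots+q_k).
\]
Set $a_0=0$, and compose the integrand defining $u(n+\sigma)$ with $T^{-(q_1+2q_2+\dots+kq_k)}$. We obtain
\[
u(n+\sigma)=\int\prod_{i=0}^kf_i\Bigl(T^{\,a_i(t_n)+\sum_{j=1}^k(i-j)q_j}x\Bigr)\,d\mu(x).
\]
The factor with $i=0$ does not depend on $n$, and the factor with $i\ge1$ does not depend on $h_i$. This remains true when the factor with $i=1$ is multiplied by $\one_{J\setminus B}(n)$. Applying \eqref{kappa} for each $x$ and integrating, we get
\[
\bigl|\E_{n,h}\,\one_{J\setminus B}(n)\,b(n+\sigma)u(n+\sigma)\bigr|\le\kappa.
\]

\textbf{The terms with $n\in B$.} We have $|u|\le1$, and $|b|\le b+2$ because $b\ge-1$. So \eqref{kappa}, with $g_1=\one_B(n)$ and the other $g_i$ equal to $1$, gives
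\[
\bigl|\E_{n,h}\,\one_B(n)\,b(n+\sigma)u(n+\sigma)\bigr|\le\E_{n,h}\,\one_B(n)\bigl(b(n+\sigma)+2\bigr)\le\kappa+2|B|/|J|.
\]

Thus \eqref{shift} has modulus at most $2(k+1)(\kappa+|B|/|J|)$. Take the supremum over $f_0$, let $N\to\infty$, and use \eqref{sizes}.
\end{proof}

\section{Convergence and Recurrence along Shifted Primes}

\subsection{Comparison with Averages along Integers}
Put
\[
\varepsilon_w=2(k+1)^2\inf_{0<\delta<1}\bigl(\eta_w/\delta+M\delta\bigr).
\]
This depends only on $k$ and $w$, and $\varepsilon_w\to0$ as $w\to\infty$ by Theorem \ref{GTZ}. For $r\in R_w$, irrational $\gamma$ and real $\rho$, Proposition \ref{main} gives
\begin{equation}\label{compare}
\limsup_{N\to\infty}\bigl\|\E_{n\in[N]}\,(\Lambda'_{w,r}(n)-1)\,v(n\gamma+\rho)\bigr\|_{L^1(\mu)}\le\varepsilon_w.
\end{equation}
The weights $\Lambda'_{w,r}$ are related to averages over primes in the usual way.

\begin{lem}\label{primes}
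Let $u$ be a bounded sequence in a normed space. Fix $w$ and put $N'=\fl{N/W}$. Then
\[
\frac1{\pi(N)}\sum_{p\le N}u(p)=\E_{r\in R_w}\,\E_{n\in[N']}\,\Lambda'_{w,r}(n)\,u(Wn+r)+o(1).
\]
\end{lem}

\begin{proof}
The double average equals
\[
\frac1{WN'}\sum_{W<p\le WN'+W}u(p)\log p=\frac1N\sum_{p\le N}u(p)\log p+o(1).
\]
By the prime number theorem, $\sum_{p\le N}\log p\sim N\sim\pi(N)\log N$. The nonnegative numbers $\log N-\log p$, $p\le N$, therefore have sum $o(N)$. So we may replace $\log p$ by $\log N$, and then $(\log N)/N$ by $1/\pi(N)$, at the cost of $o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
We first treat the averages along integers.

\begin{prop}\label{intconv}
For irrational $\gamma$ and real $\rho$, the averages $\E_{n\in[N]}v(n\gamma+\rho)$ converge in $L^1(\mu)$.
\end{prop}

\begin{proof}
We claim that for every system, all $f_i$ bounded by $1$, every irrational $\theta$ and every $1$-periodic step function $\psi$, the averages
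\begin{equation}\label{weighted}
\E_{q\in[Q]}\,\psi(q\theta)\,T^qf_1\cdots T^{kq}f_k
\end{equation}
converge in $L^1(\mu)$. Apply Theorem \ref{HKthm} to the map $(x,y)\mapsto(Tx,y+m\theta)$ on $X\times\R/\Z$, where $m\in\Z$, and to the functions $f_1(x)e(y),f_2(x),\dots,f_k(x)$. The resulting average is $e(y)$ times \eqref{weighted} with $e(mq\theta)$ in place of $\psi(q\theta)$. So \eqref{weighted} converges when $\psi$ is replaced by any trigonometric polynomial $P$. By Weyl's theorem, this replacement changes \eqref{weighted} by at most $\int_0^1|\psi-P|$ in the limit, which can be made arbitrarily small. Hence \eqref{weighted} is Cauchy, as claimed.

Now put $t_n=n\gamma+\rho$. For $0\le s<M$ define the $1$-periodic step function
\[
\psi_s(y)=\#\{n\in\Z\colon(n-y)\gamma+\rho\in I_s\}.
\]
For $q\in\Z$ there are exactly $\psi_s(q/\gamma)$ integers $n$ with $t_n\in q+I_s$, and for these $a_i(t_n)=iq+a_i(s/M)$. If $\gamma>0$, the sets $[N]$ and $\{n\colon1\le\fl{t_n}\le\gamma N\}$ differ by a bounded number of elements. Therefore
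\[
\sum_{n=1}^Nv(t_n)=\sum_{s=0}^{M-1}\ \sum_{1\le q\le\gamma N}\psi_s(q/\gamma)\prod_{i=1}^kT^{iq}\bigl(T^{a_i(s/M)}f_i\bigr)+O(1),
\]
with an error bounded independently of $N$. Divide by $N$ and apply the claim with $\theta=1/\gamma$. If $\gamma<0$, the same formula holds with the range $\gamma N\le q\le-1$, and we apply the claim to $T^{-1}$ with $\theta=-1/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $P_N=\pi(N)^{-1}\sum_{p\le N}v(p\alpha)$. For fixed $w$, Proposition \ref{intconv} shows that $\E_{r\in R_w}\E_{n\in[N]}v((Wn+r)\alpha)$ has a limit $F_w$ in $L^1(\mu)$. By Lemma \ref{primes}, and by \eqref{compare} with $\gamma=W\alpha$ and $\rho=r\alpha$,
\[
\limsup_{N\to\infty}\|P_N-F_w\|_{L^1(\mu)}\le\varepsilon_w.
\]
Since $\varepsilon_w\to0$, the sequence $(P_N)$ is Cauchy in $L^1(\mu)$. Since $|P_N|\le1$, it is also Cauchy in $L^2(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{rec}}
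Take $f_1=\dots=f_k=\one_A$ and put
\[
C(t)=\int_Av(t)\,d\mu=\mu\bigl(A\cap T^{-a_1(t)}A\cap\dots\cap T^{-a_k(t)}A\bigr).
\]
We need a lower bound along the integers that does not depend on the frequency.

\begin{prop}\label{intrec}
There is $c_0>0$, depending only on $k$ and $\mu(A)$, such that $\liminf_{N\to\infty}\E_{n\in[N]}C(n\gamma)\ge c_0$ for every irrational $\gamma$.
\end{prop}

\begin{proof}
Put $\beta=\mu(A)/2$ and take $L$ from Theorem \ref{Sz}. Let $q\in\Z$. The function $\E_{l\in[L]}\one_A(T^{lq}x)$ is at most $1$ and has integral $2\beta$, so it is at least $\beta$ on a set of measure at least $\beta$. For each $x$ in this set there are $l,j\in[L]$ such that $T^{(l+ij)q}x\in A$ for $0\le i\le k$. For given $l$ and $j$ this event has measure $C(jq)$, by (A). Hence
\begin{equation}\label{varn}
\sum_{j=1}^LC(jq)\ge\frac\beta L\qquad(q\in\Z).
\end{equation}

By Weyl's theorem there are $(1+o(1))N/(ML^2)$ positive integers $h\le N/L$ with $\{h\gamma\}<1/(ML)$. For such $h$ and for $j\in[L]$ we have $jh\gamma\in j\fl{h\gamma}+I_0$, so $C(jh\gamma)=C(j\fl{h\gamma})$ by (B). Sum \eqref{varn}, with $q=\fl{h\gamma}$, over these $h$. Each $n\in[N]$ equals $jh$ for at most $L$ pairs $(j,h)$, so
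\[
L\sum_{n=1}^NC(n\gamma)\ge(1+o(1))\,\frac{N}{ML^2}\cdot\frac\beta L.
\]
We may take $c_0=\beta/(ML^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
Fix $w$ with $\varepsilon_w\le c_0/2$; it depends only on $k$ and $\mu(A)$. Let $r=1$ if $\xi=-1$, and $r=W-1$ if $\xi=1$. Then $r\in R_w$, and $(Wn+r+\xi)\alpha=n\gamma+\rho$ with $\gamma=W\alpha$ and $\rho\in\{0,\gamma\}$. Shifting $n$ by $1$ does not affect the lower limit in Proposition \ref{intrec}, so \eqref{compare} gives
\[
\liminf_{N\to\infty}\E_{n\in[N]}\,\Lambda'_{w,r}(n)\,C\bigl((Wn+r+\xi)\alpha\bigr)\ge c_0-\varepsilon_w\ge c_0/2.
\]
Apply Lemma \ref{primes} to $u(n)=C((n+\xi)\alpha)$, and discard the other residue classes, whose contributions are nonnegative. This proves the theorem with $c=c_0/(2\phi(W))$.
\end{proof}

\section{Other Applications}

\subsection{Other Roundings}
The proofs used only that (A) and (B) hold for some $M\in\N$. Theorems \ref{conv} and \ref{rec} therefore hold for every family with these properties, with $c$ depending also on $M$. For example, taking $M=2\cdot k!$, one may choose $a_i(t)$ separately for each $i$ among $i\fl t$, $\fl{it}$ and $\fl{it+1/2}$.

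\subsection{Gowers Uniform Sets}
Suppose that $S\subset\N$ satisfies $\eta(\one_S-d)=0$ for some $d>0$. Apply Proposition \ref{main} to $b=\one_S/d-1$ and let $\delta\to0$. For irrational $\alpha$ we get
\[
\bigl\|\E_{n\in[N]}\one_S(n)v(n\alpha)-d\,\E_{n\in[N]}v(n\alpha)\bigr\|_{L^1(\mu)}\to0.
\]
By Propositions \ref{intconv} and \ref{intrec}, the averages $\E_{n\in[N]}\one_S(n)v(n\alpha)$ converge in mean, and $C(n\alpha)>0$ for infinitely many $n\in S$. Compare \cite[Section 5]{K1}.

\end{document}
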